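\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Pt}{\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\SCL}{\mathsf{SearchCL}}
\newcommand{\TCo}{\mathsf{TC}^1}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Tog}{\mathsf{Tog}}
\newcommand{\upd}{\mathsf{UNPRED}}
\newcommand{\gap}{\mathsf{GapUNPRED}}
\newcommand{\two}{\mathsf{TwoWayUNPRED}}
\newcommand{\pnt}{\mathsf{PointUNPRED}}
\newcommand{\red}{\leq_{\Pt}}

\title{Unpredictability Is Complete for Catalytic Logspace}
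\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A middle-bit predictor sees all but one bit of a string and guesses the hidden
bit. Given a list of such predictors, the problem $\upd$ asks for a multiset of
strings on which none of them does noticeably better than a coin toss. Agarwala
and Dorfman recently placed the derandomization of catalytic logspace between
two versions of this problem:
\[\upd\in\FP \implies \SCL\subseteq\FP \implies \upd^{\TCo}\in\FP.\]
We sharpen this chain to an equivalence. Let $\Rev$ denote predictors given as
reversible circuits with no ancillas. We prove that $\upd^{\Rev}$ is complete
for $\SCL$, so that
\[\SCL\subseteq\FP \iff \upd^{\Rev}\in\FP.\]

Completeness survives two severe weakenings of the task. First, given one
predictor for each of $n$ bits, it is enough to find a single string on which
$n^{\delta}$ of them fail, for any fixed $\delta>0$. Second, it is enough to
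handle next-bit and previous-bit predictors together, although either kind alone
can be handled in polynomial time. For unrestricted circuits, both weakenings
are equivalent to $\upd$.

Finally, we show that black-box reductions cannot replace $\Rev$ in the
equivalence by $\TCo$ circuits or by unrestricted circuits.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{middle-bit predictor} at index $i$ is shown every bit of $y\in\zo^n$
except $y_i$, and returns a guess for $y_i$. Agarwala and Dorfman~\cite{AD26}
introduced the associated construction problem $\upd$. Its input is a list of
such predictors, given as circuits, and a parameter $\eps>0$. The task is to
find a multiset of strings on which each predictor is correct with probability
below $1/2+\eps$. Random sampling solves the problem, and it is open whether
deterministic polynomial time does. In this work we identify versions of this
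question that coincide exactly with the derandomization of catalytic logspace
search.

\subsection{Catalytic Computation}

A catalytic logspace machine~\cite{BCKLS14} has logarithmic ordinary memory and
polynomially many bits of borrowed memory. The borrowed bits start with
arbitrary values and must be returned intact. The decision and search problems
solved by such machines form the classes $\CL$ and $\SCL$. Buhrman, Cleve,
Kouck\'y, Loff, and Speelman~\cite{BCKLS14} proved that
$\TCo\subseteq\CL\subseteq\mathsf{ZPP}$, which leaves a derandomization question.

\begin{problem}\label{prob:main}
Is $\CL\subseteq\Pt$? More strongly, is $\SCL\subseteq\FP$?
\end{problem}

Cook, Li, Mertz, and Pyne~\cite{CLMP25} reduced this question to the lossy coding
problem of Korten~\cite{Kor22}. The sharpest description of it that we know is
the following.

\begin{theorem}[\cite{AD26}]\label{thm:AD}
\[\upd\in\FP \implies \SCL\subseteq\FP \implies \upd^{\TCo}\in\FP.\]
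\end{theorem}

The two ends of this chain are different problems. The left end also asks for a
lot: its proof needs a solver for arbitrary circuits, with many predictors per
index, and with inverse-polynomial $\eps$.

\subsection{Our Results}

\subsubsection{$\SCL\subseteq\FP$ and $\upd^{\Rev}\in\FP$ Are Equivalent}

A \emph{reversible predictor} is a sequence of NOT, CNOT, and Toffoli gates that
acts on the visible bits and on no other wires. Its guess is the final value of
a designated wire. There is no restriction on depth. We write the superscript
$\Rev$ when predictors are given in this form. We also consider two weakenings
of $\upd$.
\begin{itemize}
\item In $\gap_\delta$ there is exactly one predictor at each of the $n$ indices.
The task is to find one string on which at least $\min\{n^\delta,n/2\}$ of them
fail. A random string makes $n/2$ fail in expectation.
\item In $\two$ the task is that of $\upd$, but each predictor reads only bits to
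the left of its index (a \emph{next-bit} predictor) or only bits to the right (a
\emph{previous-bit} predictor).
\end{itemize}

\begin{theorem}[Main theorem]\label{thm:main}
Fix $0<\delta<1$. Each of $\upd^{\Rev}$, $\gap_\delta^{\Rev}$, and $\two^{\Rev}$
belongs to $\SCL$, and every problem in $\SCL$ reduces to each of them in
polynomial time. Hence the following are equivalent:
\[\SCL\subseteq\FP,\qquad \upd^{\Rev}\in\FP,\qquad
\gap_\delta^{\Rev}\in\FP,\qquad \two^{\Rev}\in\FP.\]
\end{theorem}

\subsubsection{Very Weak Unpredictability Suffices}

By Theorem~\ref{thm:main}, a proof of $\CL\subseteq\Pt$ only needs a
polynomial-time algorithm that makes $n^{0.01}$ of $n$ reversible predictors
fail. The threshold cannot be lowered to $n^{o(1)}$ without placing $\SCL$ in
deterministic subexponential time (Observation~\ref{obs:threshold}).

Alternatively, such a proof only needs to fool classical predictors in two
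reading directions at once. One direction can be fooled in polynomial
time~\cite{GW00,LPT24}, so all of the difficulty comes from the second.

Neither weakening depends on reversibility.

\begin{theorem}\label{thm:general}
Fix $0<\delta<1$. For unrestricted circuits, $\upd$, $\gap_\delta$, and $\two$
are equivalent under polynomial-time reductions.
\end{theorem}

\subsubsection{Black-Box Reductions Cannot Replace $\Rev$}

Theorem~\ref{thm:main}, with the inclusion $\upd^{\TCo}\in\SCL$ of~\cite{AD26},
gives
\[\upd^{\TCo}\red\upd^{\Rev}\red\upd .\]
Reversing an implication of Theorem~\ref{thm:AD} thus amounts to showing that an
$\FP$ algorithm for one of these problems yields one for the next. We do not
prove either reversal. Instead, we show that neither has a black-box proof.

\begin{theorem}[Informal; Theorem~\ref{thm:bb}]\label{thm:bb-intro}
When predictors may contain oracle gates, every black-box reduction from $\upd$
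to $\upd^{\Rev}$, and every black-box reduction from $\upd^{\Rev}$ to
$\upd^{\TCo}$, has superpolynomial cost.
\end{theorem}

\subsection{Comparison with Past Work}

\begin{itemize}
\item The closest work is~\cite{AD26}. Its Appendix~C announces, without proof,
that the gap in Theorem~\ref{thm:AD} closes for predictors computed by
``restorable partial in-place'' Turing machines with logarithmic work space.
Reversible predictors are a special case of that model, so
Theorem~\ref{thm:main} proves the announced hardness result, with no work space
at all. Our upper bound is their algorithm combined with their idea of
evaluating a predictor on the catalytic tape. Our contributions are the hardness
results and Theorem~\ref{thm:bb-intro}. The gap and two-way statements have no
counterpart in~\cite{AD26}.

\item Lange, McKenzie, and Tapp~\cite{LMT00} made space-bounded machines
reversible using Euler tours. The technique was applied to catalytic machines
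in~\cite{Dul15,CLMP25}, and Buhrman et al.~\cite{BFM25} showed that $\CL$ can be
simulated with one clean qubit. Lemma~\ref{lem:euler} is a circuit form of the
Euler tour construction.

\item Korten, Li, Oliveira, and Ren~\cite{KLOR26} proved that lossy coding is
equivalent to a different unpredictability problem, in which a circuit chooses a
next-bit predictor \emph{after} seeing the multiset. In all of our problems the
list of predictors is fixed in advance.
\end{itemize}

\subsection{Future Directions and Open Problems}

We do not resolve Problem~\ref{prob:main}. Two narrower questions also remain.

\begin{problem}
Does $\upd$ reduce to $\upd^{\Rev}$ by an argument that uses the structure of
Boolean circuits?
\end{problem}

\begin{problem}
Is $\two^{\Rev}$ complete for some constant $\eps$?
\end{problem}

Constants $\eps>1/4$ are easy: mix, with equal weights, one accurate solution for
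each direction.

\subsection{Proof Overview}

Give a predictor the sign $+1$ on strings where it succeeds and $-1$ elsewhere.
Signs of predictors at index $i$ are exactly the $\pm1$-valued functions that
are negated by flipping bit $i$. Each of our reductions builds such functions.

\paragraph{Reduction from $\SCL$.}
The Euler tour of a catalytic machine is a permutation $\pi$ with a small
reversible circuit. Let $F$ indicate the start configurations that $\pi$ does not
bring back quickly. These are sparse along every orbit of $\pi$, as in Kac's
recurrence lemma~\cite{Kac47}. On the other hand, if the tape $\tau$ is slow,
then we reach one from any configuration with tape $\tau$ by changing
$O(\log n)$ bits. Comparing the two counts shows that a sum of differences
$F\circ\sigma-F$, for reversible circuits $\sigma$, is positive whenever the tape
is slow. Expanding these differences gate by gate produces the predictors.

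\paragraph{Gap Amplification.}
We let a long string determine many short strings by linear maps, so that
flipping one bit of the long string flips one bit in each short string. The
predictor of that bit takes a majority vote over the short strings. If no short
string is a solution, then the votes lean towards success, and pairwise
independence leaves few bits on which the majority is wrong. The construction is
in the spirit of distance amplification for codes~\cite{ABNNR92} and of error
reduction in quantified derandomization~\cite{GW14}.

\paragraph{Two Reading Directions.}
We apply the hybrid argument~\cite{Yao82} to two halves $u,v$ of the same string.
A hybrid step exchanges $u_i$ for $v_i$, and the other bits it involves all lie
between these two. They are visible both to a next-bit predictor for $v_i$ and
to a previous-bit predictor for $u_i$.

\paragraph{Lower Bounds.}
On a random input, a reversible circuit almost never holds a long block of
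zeros, so padding an oracle makes it useless to reversible predictors. For the
other separation, we split each oracle bit between the two ends of a long
Feistel network. A reversible circuit can cross the network, but a shallow
circuit cannot.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} contains definitions and circuit lemmas.
Section~\ref{sec:alg} gives the upper bounds, and Section~\ref{sec:hard} the
reduction from $\SCL$. Sections~\ref{sec:gap} and~\ref{sec:two} treat the two
weakenings and finish the proofs of Theorems~\ref{thm:main}
and~\ref{thm:general}. Section~\ref{sec:bb} proves Theorem~\ref{thm:bb-intro}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Complexity Classes}

We write $[n]=\{1,\dots,n\}$, $e_i$ for the $i$th unit vector, and $y_W$ for the
restriction of $y$ to the coordinates in $W$. Expectations over a multiset count
multiplicities.

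A search problem is in $\SCL$ if it is solved by a machine with a read-only
input $x$, a write-only output, $O(\log|x|)$ work space, and a binary catalytic
tape of length $\poly(|x|)$. For every initial tape $\tau$, the machine must halt
with a valid output and with $\tau$ back on the tape.

We write $A\red B$ if one polynomial-time map sends instances of $A$ to instances
of $B$, and a second, given the original instance, sends every solution of the
new instance to a solution of the original.

\subsection{Predictors and $\upd$}

\begin{definition}[Predictor]
A predictor over $\zo^n$ has an index $i\in[n]$, a \emph{window}
$W\subseteq[n]\setminus\{i\}$, and a function $P:\zo^W\to\zo$. It \emph{succeeds}
on $y$ if $P(y_W)=y_i$, and \emph{fails} otherwise. Its \emph{sign} $\chi_P(y)$
is $+1$ or $-1$ accordingly, and its \emph{success indicator} is $(1+\chi_P)/2$.
It is a next-bit predictor if every element of $W$ is smaller than $i$, and a
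previous-bit predictor if every element is larger.
\end{definition}

Call a function $\psi$ \emph{odd at $i$} if $\psi(y\oplus e_i)=-\psi(y)$ for all
$y$. The sign of a predictor is odd at its index. Conversely, suppose that a
$\pm1$-valued function $\chi$ is odd at $i$ and depends only on $W\cup\{i\}$.
Then $\chi$ is the sign of the predictor with window $W$ that guesses the value
of $y_i$ for which $\chi(y)=1$.

\begin{definition}[The search problems]
An instance consists of predictors $P_1,\dots,P_m$ over $\zo^n$, with signs
$\chi_1,\dots,\chi_m$, and $\eps=1/r$. The integers $n$ and $r\geq2$ are given in
unary.
\begin{itemize}
\item $\upd$: output a non-empty multiset $S$ with $\E_{y\in S}\chi_j(y)<2\eps$
for every $j$. Equivalently, each predictor succeeds with probability below
$1/2+\eps$.
\item $\two$: the same, where every $P_j$ is a next-bit or previous-bit predictor.
\item $\pnt$: output one string $y$ with $\frac1m\sum_j\chi_j(y)<2\eps$.
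\item $\gap_\delta$: here $m=n$, $P_j$ has index $j$, and there is no $\eps$.
Output a string on which at least $\min\{n^\delta,n/2\}$ predictors fail.
\end{itemize}
Without a superscript, the predictors are given as Boolean circuits.
\end{definition}

\begin{observation}\label{obs:avg}
Every solution of $\upd$ contains a solution of $\pnt$ on the same instance. If
$m=n$ and $\eps=1/(2n)$, at least $n/2$ predictors fail on that string.
\end{observation}
\begin{proof}
Average over $j$ and then over $S$. In the second case, the number of successes
is an integer below $(n+1)/2$.
\end{proof}

As in~\cite{AD26}, a predictor that sometimes abstains can be simulated by two
predictors.

\begin{lemma}\label{lem:split}
Let $F_1,F_2:\zo^n\to\zo$ be such that $\psi=F_1-F_2$ is odd at $i$. Then $\psi$
is the average of the signs of two predictors at index $i$. Their success
indicators are constant-size formulas in $F_1(y)$, $F_2(y)$, and $y_i$.
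\end{lemma}
\begin{proof}
For $b\in\zo$, let $\chi^b(y)=\psi(y)$ if $\psi(y)\neq0$, and
$\chi^b(y)=(-1)^{y_i\oplus b}$ otherwise. Flipping bit $i$ preserves the zero set
of $\psi$, so both functions are odd at $i$. Their average is $\psi$.
\end{proof}

\subsection{Reversible Circuits}

A \emph{reversible circuit} is a sequence of gates
$y_i\leftarrow y_i\oplus\prod_{j\in J}y_j$ with $|J|\leq2$ and $i\notin J$. We
call $i$ the \emph{target} of the gate. The circuit computes a permutation, and
the reversed sequence computes its inverse. A \emph{reversible predictor} is a
reversible circuit on the wires of its window, with one of them designated as
the output.

Reversible predictors are awkward to combine, so our reductions use an
intermediate form. It is the transparent computation of~\cite{BC92,BCKLS14}.

\begin{definition}[Toggling]
A reversible circuit \emph{toggles} a Boolean function $f$ if it acts on the
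input wires of $f$ and three more wires, and maps
$(y,a,b,c)\mapsto(y,a\oplus f(y),b,c)$ for all $y,a,b,c$. We call $a$ the target
and $b,c$ the borrowed wires. A predictor is in \emph{toggle form} if it is given
by a circuit that toggles its success indicator, regarded as a function of the
bits in $W\cup\{i\}$. The superscript $\Tog$ marks problems whose predictors are
promised to be in this form.
\end{definition}

\begin{lemma}[After Ben-Or and Cleve~\cite{BC92}]\label{lem:closure}
Suppose that $f_1,\dots,f_r$ are toggled by given circuits of size at most
$s\geq1$.
\begin{enumerate}
\item If $\sigma$ is a reversible circuit on the input wires, then
$f_1\circ\sigma$ is toggled in size $s+2|\sigma|$.
\item If $\Phi$ is a depth-$d$ formula of NOT, binary XOR, and binary AND gates,
then $\Phi(f_1,\dots,f_r)$ is toggled in size $8^ds$.
\end{enumerate}
The circuits can be built in time polynomial in these bounds and the input length.
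\end{lemma}
\begin{proof}
For the first part, run $\sigma$, toggle $f_1$, and run $\sigma^{-1}$. For the
second, use induction on $d$. Negation adds one gate, and XOR concatenates two
circuits. For $f\wedge g$, use the following steps over $\F_2$, permuting the
roles of the three extra wires as needed:
\[a\mathrel{{+}{=}}bc,\quad b\mathrel{{+}{=}}f,\quad
a\mathrel{{+}{=}}bc,\quad c\mathrel{{+}{=}}g,\quad
a\mathrel{{+}{=}}bc,\quad b\mathrel{{+}{=}}f,\quad
a\mathrel{{+}{=}}bc,\quad c\mathrel{{+}{=}}g.\]
This restores $b$ and $c$, and adds $bc+(b+f)c+(b+f)(c+g)+b(c+g)=fg$ to $a$. Each
level turns size $s$ into size at most $4s+4\leq8s$.
\end{proof}

An input bit is toggled by one gate. Conjunction and majority have
polynomial-time constructible formulas of logarithmic depth. Hence a conjunction
or majority of polynomially many toggled functions can be toggled in polynomial
size.

\begin{lemma}[Removing the extra wires]\label{lem:remove}
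Add four coordinates $r=(r_0,r_1,r_2,r_3)$ to a string $y'\in\zo^n$, and let
$y=y'\oplus(r_0,\dots,r_0)$. Given a predictor $P$ in toggle form with index $i$
and window $W$, one can build in polynomial time a reversible predictor $P'$ for
$y'_i$ such that
\[\chi_{P'}(y',r)=\chi_P(y).\]
The window of $P'$ consists of $W$ and the four new coordinates.
\end{lemma}
\begin{proof}
The guess $P(y_W)$ is the XOR of $1$, $y_i$, and the success indicator. So we
have a circuit that toggles $P(y_W)$ on the wires $W\cup\{i\}$ and three more.
The toggled value does not depend on wire $i$.

The circuit for $P'$ first XORs $r_0$ into each wire of $W$, so that these wires
hold $y_W$. It then runs the toggling circuit with target $r_0$, with borrowed
wires $r_1,r_2$, and with $r_3$ in place of wire $i$. Its output wire is $r_0$,
whose final value is $r_0\oplus P(y_W)$. This equals $y'_i=r_0\oplus y_i$ exactly
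when $P$ succeeds on $y$.
\end{proof}

\section{Catalytic Logspace Algorithms for $\upd^{\Rev}$}\label{sec:alg}

Evaluating a reversible circuit on a given input is $\Pt$-complete, because the
input may contain zeros that serve as ancillas~\cite{Tof80}. It is therefore not
known how to do this in $\CL$ when the input is read-only. Fortunately, the
algorithm of Agarwala and Dorfman evaluates predictors only on writable memory.

\begin{theorem}[{\cite[Theorem 3.3]{AD26}}]\label{thm:ADalg}
There is a catalytic logspace machine that, given $n$, $m$, $\eps$, the indices,
and oracle access to the predictors, writes a solution of $\upd$ with
$\lceil\log(8m)/\eps^2\rceil$ strings on its catalytic tape, and can then restore
the tape. The argument of each predictor query occupies distinct cells of the
catalytic tape, at logspace-computable positions.
\end{theorem}

\begin{theorem}\label{thm:alg}
$\upd^{\Rev}$, $\two^{\Rev}$, and $\gap^{\Rev}_\delta$ are in $\SCL$.
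\end{theorem}
\begin{proof}
Run the machine of Theorem~\ref{thm:ADalg}. To answer a query, apply the gates of
the predictor to the cells that hold the argument, copy the output wire to the
work tape, and apply the gates in reverse order. This takes logarithmic space and
leaves the catalytic tape unchanged. For the first two problems, print the
solution before restoring the tape. For the third, use $\eps=1/(2n)$, count the
failures on each string in the same way, and print a string with at least $n/2$
failures. One exists by Observation~\ref{obs:avg}.
\end{proof}

\section{Catalytic Logspace Reduces to $\upd^{\Rev}$}\label{sec:hard}

To simulate a catalytic machine in polynomial time, it is enough to find one
initial tape on which it halts quickly. We first express this as a question about
the cycles of a reversible circuit, and then as an instance of $\pnt$.

\subsection{Catalytic Machines as Reversible Circuits}

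\begin{lemma}\label{lem:euler}
Let $M$ be a catalytic logspace machine. Given $x$, one can build in polynomial
time a reversible circuit $\pi$ on $c+k$ wires, with $c=\poly(|x|)$ and
$k=O(\log|x|)$, that has the following properties. Let $Z=\zo^c\times\{0^k\}$.
For every $\tau\in\zo^c$:
\begin{enumerate}
\item the cycle of $\pi$ through $(\tau,0^k)$ contains no other element of $Z$;
\item its length is at least the running time of $M$ on input $x$ and tape $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend the catalytic tape by two cells that $M$ never visits, and let $c$ be its
new length. A \emph{state} $w$ records the finite control, the work tape, and the
positions of all heads other than the output head. There are polynomially many
states. Let $w_0$ be the initial state and $h(w)$ the position of the catalytic
head. In state $w$, reading $b$ at position $h(w)$, the machine either has no
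move, or writes a bit $b'$ there and enters a state $w'$. We discard moves that
would leave the allotted space.

\emph{The graph.} The configurations $(\tau,w)$ and the moves form a graph of
out-degree at most one. A weakly connected component that contains a vertex of
out-degree zero is a tree, and all of its vertices lead to that vertex. The start
configuration $(\tau,w_0)$ leads to a halting configuration with tape $\tau$.
Hence its component is a tree that contains no other start configuration.

\emph{The permutation.} Give every configuration the same set of \emph{ports}:
one called $\mathsf{out}$, and one for each pair $(w,b)$. Add unused ports, and
states without moves, until both sets have sizes that are powers of two. Encode a
state and a port together in $k$ bits, with $(w_0,\mathsf{out})$ encoded as
$0^k$. Strings in $\zo^{c+k}$ are now triples (tape, state, port).

A move from $(\tau,w)$ to $(\tau',w')$ that reads $b$ pairs the triple
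$(\tau,w,\mathsf{out})$ with $(\tau',w',(w,b))$. No triple is in two pairs: the
first kind determines the move by determinism, and the second does so because
$\tau$ is $\tau'$ with cell $h(w)$ reset to $b$. Let $\iota$ swap all paired
triples and fix the rest. Let $\rho$ advance the port cyclically, and let
$\pi=\rho\circ\iota$.

The permutation $\rho$ has one cycle for each configuration. Composing a
permutation with a transposition of points in different cycles merges those two
cycles. Adding the edges of a tree one at a time therefore shows that all triples
over a tree component form a single cycle of $\pi$. Both properties follow.

\emph{The circuit.} For fixed $(w,b)$, the corresponding part of $\iota$ exchanges
two patterns on $k+1$ wires, namely the last $k$ wires and tape cell $h(w)$. It
ignores all other wires. Likewise, $\rho$ is a product of polynomially many
exchanges of two patterns on the port wires.

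An exchange of two patterns on $\ell$ wires is a product of at most $2\ell-1$
exchanges of patterns at Hamming distance one. Each of the latter flips one wire
under a conjunction of literals on the other $\ell-1$ wires. Lemma~\ref{lem:closure}
implements it in polynomial size, borrowing the two unvisited tape cells.
\end{proof}

\subsection{Finding a Fast Tape Reduces to $\pnt$}

\begin{lemma}\label{lem:telescope}
Let $F$ be a Boolean function and $\sigma$ a reversible circuit with $L$ gates.
Then $F\circ\sigma-F$ is a sum of $L$ functions, each odd at some index. Each has
the form $F\circ\sigma'-F\circ\sigma''$, where $\sigma'$ and $\sigma''$ are
suffixes of $\sigma$.
\end{lemma}
\begin{proof}
Let the gates be $g_1,\dots,g_L$, in order of application. Put
$H_l=F\circ g_L\circ\dots\circ g_{l+1}$, so that $H_0=F\circ\sigma$ and $H_L=F$.
Then $F\circ\sigma-F=\sum_{l}\psi_l$, where
\[\psi_l(y)=H_{l-1}(y)-H_l(y)=H_l(g_l(y))-H_l(y).\]
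Let $i$ be the target of $g_l$. The gate either fixes both $y$ and $y\oplus e_i$,
or exchanges them. In both cases $\psi_l(y\oplus e_i)=-\psi_l(y)$.
\end{proof}

\begin{theorem}\label{thm:hard}
For every $A\in\SCL$, we have $A\red\pnt^{\Tog}$ and $A\red\upd^{\Rev}$.
\end{theorem}
\begin{proof}
Let $M$ solve $A$, let $x$ be the input, and take $\pi,c,k,Z$ from
Lemma~\ref{lem:euler}. Put $T=2^{k+1}=\poly(|x|)$, and define a Boolean function
$F$ by
\[F(y)=1\iff y\in Z\ \text{ and }\ \pi^t(y)\notin Z\text{ for all }1\leq t<T.\]
By Lemma~\ref{lem:closure}, we can toggle $F$ in polynomial size. If
$F(\tau,0^k)=0$, then the orbit of $(\tau,0^k)$ returns to $Z$ in fewer than $T$
steps. By Lemma~\ref{lem:euler}, $M$ then halts on tape $\tau$ within $T$ steps.
So it suffices to find such a $\tau$.

For $0\leq t<T$, let $\sigma_t$ be the circuit of NOT gates that XORs the binary
expansion of $t\bmod 2^k$ into the last $k$ wires. Consider any string $y$, and
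let $\tau$ be its first $c$ bits. Exactly two values of $t$ give
$\sigma_t(y)=(\tau,0^k)$, and the others give a string outside $Z$. Hence
\[\sum_{t=0}^{T-1}F(\sigma_t(y))=2F(\tau,0^k).\]
On the other hand, if $F(\pi^t(y))=1$, then the next $T-1$ iterates lie outside
$Z$. Hence $\sum_{t=0}^{T-1}F(\pi^t(y))\leq1$. Subtracting gives
\begin{equation}\label{eq:kac}
\sum_{t=0}^{T-1}\Big[\big(F(\sigma_t(y))-F(y)\big)-\big(F(\pi^t(y))-F(y)\big)\Big]
\ \geq\ 2F(\tau,0^k)-1.
\end{equation}

By Lemma~\ref{lem:telescope}, the left side is $\sum_{j=1}^m\psi_j(y)$ for some
$m=\poly(|x|)$. Each $\psi_j$ is odd at a known index, and is a difference of two
Boolean functions that we can toggle by Lemma~\ref{lem:closure}.
Lemma~\ref{lem:split} replaces each $\psi_j$ by two predictors in toggle form.
The average sign of these $2m$ predictors on $y$ is $\frac1m\sum_j\psi_j(y)$.

Take $\eps=1/(2m)$. A solution $y$ of this $\pnt$ instance has
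$\sum_j\psi_j(y)<1$, so~\eqref{eq:kac} forces $F(\tau,0^k)=0$. The solution map
simulates $M$ on $\tau$ and returns its output.

For the second claim, apply Lemma~\ref{lem:remove} to all the predictors. A
solution of the resulting $\upd^{\Rev}$ instance maps, string by string, to a
solution of $\upd$ for the predictors above. By Observation~\ref{obs:avg}, this
multiset contains a solution of $\pnt$, which we find by evaluating the
predictors.
\end{proof}

\section{$\upd$ Reduces to $\gap$}\label{sec:gap}

We first reduce the construction of a multiset to the construction of a single
string. We then amplify the slight bias of the predictors on non-solutions until
almost all of them succeed.

\subsection{From Multisets to Single Strings}

\begin{lemma}\label{lem:moment}
$\upd\red\pnt$.
\end{lemma}
\begin{proof}
Let $k=m/\eps^2\geq2$, and view a string of length $kn$ as a multiset
$S=\{s^1,\dots,s^k\}$. For $j\in[m]$ and distinct $t,t'\in[k]$, the function
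$\chi_j(s^t)\chi_j(s^{t'})$ is odd at the bit of $s^t$ that $P_j$ predicts. It is
therefore the sign of a predictor. Take all these predictors, with parameter
$1/k$.

Let $\beta_j=\E_{y\in S}\chi_j(y)$. For fixed $j$, the average sign over $t\neq t'$
is
\[\frac{k\beta_j^2-1}{k-1}\ \geq\ \beta_j^2-\frac1{k-1}.\]
If some $\beta_j\geq2\eps$, then the average over all the new predictors is at
least $4\eps^2/m-1/(k-1)\geq2/k$. So a solution of the new instance has
$\beta_j<2\eps$ for every $j$.
\end{proof}

\subsection{Amplifying the Gap}

\begin{theorem}\label{thm:gap}
For every fixed $0<\delta<1$,
\[\pnt\red\gap_\delta\qquad\text{and}\qquad\pnt^{\Tog}\red\gap^{\Rev}_\delta.\]
\end{theorem}
\begin{proof}
Take an instance of $\pnt$ with $m$ predictors over $\zo^n$ and parameter $\eps$.
Let $Q=\max\{m/\eps,n+4\}$, choose a prime $p$ with $Q\leq p\leq2Q$, and put
$d=\lceil4/\delta\rceil$. Then $p$ is odd, $d\geq5$, and $p^d$ is polynomial in
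the size of the instance.

Repeat the predictors cyclically to obtain a list indexed by $c\in\F_p$. Write
$\chi_c$ and $i(c)$ for the sign and index of predictor $c$. Each original
predictor occurs $\lfloor p/m\rfloor$ or $\lceil p/m\rceil$ times, so the average
sign on any string changes by at most $m/p\leq\eps$. Thus
\begin{equation}\label{eq:bias}
\frac1p\sum_{c\in\F_p}\chi_c(y)\geq\eps\qquad\text{for every non-solution }y.
\end{equation}

\emph{The new predictors.} A new string is a pair $(z,s)$, where $z\in\zo^n$ and
$s$ has one bit $s_a$ for each $a\in\F_p^d$. Let $t$ range over the $p^{d+1}$
affine functions $\F_p^d\to\F_p$, and define
\[x^t=z\oplus\bigoplus_{a\in\F_p^d}s_a\,e_{i(t(a))}\ \in\zo^n,
\qquad
V_a(z,s)=\sum_t\chi_{t(a)}(x^t).\]
The number of terms in $V_a$ is odd, so $V_a\neq0$. Flipping $s_a$ flips bit
$i(t(a))$ of $x^t$ for every $t$, and so negates every term of $V_a$. Hence
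$V_a/|V_a|$ is the sign of a predictor $B_a$ for the bit $s_a$.

\emph{Few of them fail.} Suppose that no $x^t$ solves the original instance. Let
$A$ be the set of $a$ for which $B_a$ fails on $(z,s)$. We claim that $|A|<p^3$.
The calculation is that of the leftover hash lemma~\cite{ILL89}.

Assume $A\neq\emptyset$, and let $n_t(c)=|\{a\in A:t(a)=c\}|$. For uniform $t$,
the values $t(a)$ are uniform and pairwise independent. So $n_t(c)$ has mean
$|A|/p$ and variance at most $|A|/p$. Since $V_a<0$ for all $a\in A$,
\begin{align*}
0>\E_t\sum_{a\in A}\chi_{t(a)}(x^t)
&=\E_t\bigg[\frac{|A|}{p}\sum_c\chi_c(x^t)
+\sum_c\chi_c(x^t)\Big(n_t(c)-\frac{|A|}{p}\Big)\bigg]\\
&\geq\eps|A|-\sum_c\E_t\Big|n_t(c)-\frac{|A|}{p}\Big|
&&\text{(by \eqref{eq:bias})}\\
&\geq\eps|A|-\sqrt{p|A|}. &&\text{(Cauchy--Schwarz)}
\end{align*}
Therefore $|A|<p/\eps^2\leq p^3$.

\emph{The instance.} If the original predictors are Boolean circuits, then the
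$B_a$ have polynomial-size circuits. Suppose instead that they are in toggle
form. The map $(z,s)\mapsto(x^t,s)$ is a circuit of $p^d$ CNOT gates, and the
success indicator of $B_a$ is a majority of the success indicators of the
predictors $t(a)$ on the strings $x^t$. So Lemma~\ref{lem:closure} puts $B_a$ in
toggle form. Lemma~\ref{lem:remove} then makes every $B_a$ reversible, adding four
coordinates in total.

In either case, assign arbitrary predictors to the at most $n+4\leq p$ indices
outside $s$. The new length $N$ is at least $p^d$, so
$\min\{N^\delta,N/2\}\geq p^4$. On a solution of $\gap_\delta$, at least
$p^4-p\geq p^3$ of the $B_a$ fail. In the reversible case, we first recover
$(z,s)$ by the map of Lemma~\ref{lem:remove}. By the claim, some $x^t$ solves the
original instance, and we find it by trying every $t$.
\end{proof}

\begin{observation}\label{obs:threshold}
Given one predictor per index and an integer $h\leq n/2$, a string on which at
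least $h$ predictors fail can be found in time $4^h$ times a polynomial.
\end{observation}
\begin{proof}
Fix the last $n-2h$ bits and try all settings of the first $2h$. Each of the first
$2h$ predictors fails on exactly half of these strings.
\end{proof}

Hence hardness for an efficiently computable threshold $n^{o(1)}$ would put every
problem of $\SCL$ in deterministic time $2^{|x|^{o(1)}}$.

\section{$\upd$ Reduces to $\two$}\label{sec:two}

We use strings of the form $u\circ v$. Next-bit predictors will guess bits of $v$,
and previous-bit predictors will guess bits of $u$. Fooling both kinds will force
$v$ to be unpredictable at every position, given all of its other bits.

\begin{theorem}\label{thm:two}
\[\upd\red\two\qquad\text{and}\qquad\upd^{\Tog}\red\two^{\Rev}.\]
\end{theorem}
\begin{proof}
For $u,v\in\zo^n$ and $0\leq i\leq n$, let
\[h_i=(v_1,\dots,v_i,u_{i+1},\dots,u_n).\]
Fix an input predictor with sign $\chi$, success indicator $G$, and index $l$.
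Define $\partial_i(y)=G(y)-G(y\oplus e_i)$. This function is odd at $i$, and
$\partial_l=\chi$. For every $i\in[n]$,
\[\chi(h_i)-\chi(h_{i-1})=\partial_i(h_i)-\partial_i(h_{i-1}).\]
Indeed, both sides vanish if $u_i=v_i$, and both equal $2\partial_i(h_i)$
otherwise. Since $h_n=v$, summing over $i>l$ gives
\begin{equation}\label{eq:hybrid}
\chi(v)=\sum_{i=l}^n\partial_i(h_i)+\sum_{i=l+1}^n\big(-\partial_i(h_{i-1})\big).
\end{equation}

Regard the terms as functions of $u\circ v$. The term $\partial_i(h_i)$ is odd at
$v_i$, and the term $-\partial_i(h_{i-1})$ is odd at $u_i$. Apart from that bit,
each depends only on $u_{i+1},\dots,u_n,v_1,\dots,v_{i-1}$. These bits come after
$u_i$ and before $v_i$. By Lemma~\ref{lem:split}, each term of the first sum is
the average of the signs of two next-bit predictors. Each term of the second is
the average of the signs of two previous-bit predictors.

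The new instance consists of all these predictors, for all input predictors, with
parameter $\eps'=\eps/(2n)$. Let $S$ be a solution. Each of the at most $2n-1$
terms in~\eqref{eq:hybrid} has expectation below $2\eps'$ on $S$. So
$\E_S\chi(v)<2\eps$, and the multiset of second halves solves the original
instance.

If the input predictors are in toggle form, then Lemma~\ref{lem:closure} puts the
new ones in toggle form, with the windows described above. Apply
Lemma~\ref{lem:remove}, placing the four new coordinates between $u$ and $v$.
They precede every bit of $v$ and follow every bit of $u$. So the resulting
reversible predictors are still next-bit and previous-bit predictors.
\end{proof}

We can now assemble the equivalences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Theorem~\ref{thm:alg}. Let $A\in\SCL$. Theorem~\ref{thm:hard} gives
$A\red\upd^{\Rev}$ and $A\red\pnt^{\Tog}$. Theorem~\ref{thm:gap} gives
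$\pnt^{\Tog}\red\gap^{\Rev}_\delta$. Observation~\ref{obs:avg} and
Theorem~\ref{thm:two} give $\pnt^{\Tog}\red\upd^{\Tog}\red\two^{\Rev}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:moment}, Theorem~\ref{thm:gap}, and Observation~\ref{obs:avg} give
\[\upd\red\pnt\red\gap_\delta\red\upd.\]
Theorem~\ref{thm:two} gives $\upd\red\two$, and $\two$ is a special case of $\upd$.
\end{proof}

\section{Lower Bounds for Black-Box Reductions}\label{sec:bb}

Both lower bounds follow one plan. We encode a list of hidden predictors in an
oracle, and show that an adversary can answer calls to the target problem while
consulting few values of the hidden predictors. A cheap reduction would then
contradict the following query lower bound.

\begin{theorem}[{\cite[Lemma 5.2 and Theorem 5.3]{AD26}}]\label{thm:query}
Consider $\upd$ with $\eps=1/10$ and with one predictor $P_i:\zo^{n-1}\to\zo$ at
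each index $i\in[n]$. For every deterministic algorithm with query access to
$P=(P_1,\dots,P_n)$, there is a $P$ on which the number of queries plus the number
of output strings is $2^{\Omega(\sqrt n)}$.
\end{theorem}

\subsection{The Model}

An oracle $O$ is a list of $\poly(n)$ Boolean functions. A Boolean circuit may use
them as gates, and its \emph{oracle depth} is the largest number of such gates on
a path. In a reversible circuit, an oracle gate applies one of the functions to
distinct wires and XORs the result into another wire. This mirrors the catalytic
oracle model of~\cite{CGMPS25,AD26}, where a query must be written in the
machine's memory.

\begin{definition}[Black-box reduction]
A black-box reduction of cost $q$ to $\upd$, for a given class of predictors, is a
deterministic algorithm with unlimited computation. It makes at most $q$ queries
to $O$ and at most $q$ adaptive calls to a solver, and outputs at most $q$
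strings. A call has $m\leq q$ predictors from the class, each with at most $q$
oracle gates, and has $\eps\geq1/q$. The solver returns a solution with
$m/\eps^2$ strings. The reduction must be correct for every admissible $O$ and
every such solver.
\end{definition}

Every predictor succeeds on exactly half of all strings. By Hoeffding's
inequality, a random multiset of $m/\eps^2\leq q^3$ strings is a solution with
probability at least $1-me^{-2m}>3/4$. Evaluating all predictors of a call on such
a multiset involves at most $q^5$ oracle gates.

\begin{theorem}\label{thm:bb}
\leavevmode
\begin{enumerate}
\item There are $\upd$ instances of size $\poly(n)$, with oracle gates, for which
every black-box reduction to $\upd^{\Rev}$ has cost $2^{\Omega(\sqrt n)}$.
\item There are $\upd^{\Rev}$ instances of size $\poly(n)$, with oracle gates, for
which every black-box reduction to $\upd$ with predictors of oracle depth at most
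$n$ has cost $2^{\Omega(\sqrt n)}$.
\end{enumerate}
\end{theorem}

For large $n$, the depth bound in the second part covers $\TCo$ and
$\mathsf{NC}$ circuits of size $\poly(n)$.

\subsection{Unrestricted Predictors versus Reversible Predictors}

\begin{proof}[Proof of Theorem~\ref{thm:bb}(1)]
For $w\in\zo^n$, let $O_i(s,w)=P_i(s)$ if $w=0^n$, and $O_i(s,w)=0$ otherwise. The
instance has the predictors $s\mapsto O_i(s,0^n)$ and $\eps=1/10$. Take a
reduction of cost $q$. We may assume that $q^5<2^{n-1}$, and we simulate the
reduction with query access to $P$. A query to $O$ costs at most one query to $P$.

To answer a call, delete all oracle gates from its predictors and draw a random
multiset $S$. With probability above $3/4$, it is a solution for the modified
predictors. On a uniform input, the wires of a reversible circuit are uniform at
every step. So, except with probability $q^52^{-n}<1/2$, no deleted gate would have
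seen $w=0^n$ during the evaluations on $S$.

Some $S$ has both properties, and we can find it without querying $P$. By
induction over the gates, the real predictors behave on $S$ exactly as the
modified ones do. Thus $S$ is a valid answer. The simulation makes at most $q$
queries and outputs at most $q$ strings, so Theorem~\ref{thm:query} gives
$q=2^{\Omega(\sqrt n)}$.
\end{proof}

\subsection{Reversible Predictors versus Shallow Predictors}

Let $T=2n$. A \emph{gadget} consists of functions $f_1,\dots,f_T:\zo^n\to\zo^n$ and
$g,g':\zo^{2n}\to\zo$. Given $w=(w_0,w_1)$, set
\[w_{t+1}=w_{t-1}\oplus f_t(w_t)\quad(1\leq t\leq T),\qquad
\varphi(w)=(w_T,w_{T+1}).\]
The map $\varphi$ is a Feistel permutation. The gadget \emph{encodes} a bit $\beta$
if $g(w)\oplus g'(\varphi(w))=\beta$ for all $w$. An algorithm \emph{links} the
gadget if it queries both $g(w)$ and $g'(\varphi(w))$ for some $w$. The next lemma
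uses a bad-event argument of the kind that is standard for Feistel networks; see,
for example,~\cite{HKT11}.

\begin{lemma}\label{lem:link}
Consider any collection of gadgets in which the $f_t$ are independent uniformly
random functions and $g=g'=0$. A deterministic algorithm that makes at most $R$
queries in at most $n$ parallel rounds links some gadget with probability at most
$(R(T+2))^3\,2^{-n}$.
\end{lemma}
\begin{proof}
A query to a bit of $f_t(w_t)$ \emph{touches} $w_t$ at level $t$ of its gadget. A
query to $g$ touches its two halves at levels $0$ and $1$, and a query to $g'$
touches its two halves at levels $T$ and $T+1$. Whenever a value is touched at a
level $t\in[T]$, we reveal all of $f_t$ at that value. After the algorithm ends,
we add rounds in which it computes $\varphi(w)$ step by step for every $w$ queried
to $g$, touching $w_2,\dots,w_{T+1}$. In total there are at most $R'=R(T+2)$
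touches.

Suppose that $a$ is first touched at level $t\in[T]$ in round $r$. Call this touch
\emph{bad} if $f_t(a)=a^-\oplus a^+$ for some $a^-$ and $a^+$ that are touched at
levels $t-1$ and $t+1$ of the same gadget in rounds up to and including $r$. All
touches in these rounds are determined before $f_t(a)$ is revealed. So a bad touch
occurs with probability at most $(R')^32^{-n}$.

Assume that there is no bad touch, and that the algorithm links a gadget at $w$.
Let $r_t$ be the round in which $w_t$ is first touched at level $t$. Then
$r_0,r_{T+1}\leq n$, and
\[r_t<\max\{r_{t-1},r_{t+1}\}\qquad\text{for every }t\in[T].\]
So once $r_t\geq r_{t-1}$, the rest of the sequence is strictly increasing. The
sequence is therefore a strictly decreasing run that starts at $r_0$, followed by
a possibly empty strictly increasing run that ends at $r_{T+1}$. Each run has at
most $n$ terms. This gives $T+2\leq2n$, a contradiction.
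\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bb}(2)]
An admissible oracle contains, for each $(i,s)\in[n]\times\zo^{n-1}$, a gadget that
encodes $P_i(s)$. For each $i$, it has one Boolean function for each output bit of
$f_1,\dots,f_T,g,g'$, and these functions take $s$ as an additional argument.

\emph{The instance.} Consider strings $(y,w)\in\zo^{n}\times\zo^{2n}$, and let $s$
be $y$ without bit $i$. Using gadget $(i,s)$, add $g(w)$ to a target wire, apply
$\varphi$ to $w$ in place, add $g'$ of the result to the target, and undo
$\varphi$. This toggles $P_i(s)$ with $O(n^2)$ gates. Adding $y_i\oplus1$ to the
target gives the toggle form of a predictor for $y_i$. The proof of
Lemma~\ref{lem:remove} is unaffected by oracle gates. It yields an instance of
$\upd^{\Rev}$ with $\eps=1/10$ whose solutions map, string by string, to solutions
for $P$.

\emph{The simulation.} Take a reduction of cost $q$. We may assume that
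$(q^5(T+2))^3<2^{n-1}$. We simulate it with query access to $P$, maintaining a set
of \emph{fixed} gadgets, each of which encodes the correct bit. When the reduction
queries an unfixed gadget $(i,s)$, we query $P_i(s)$ and fix any gadget that
encodes it.

To answer a call, extend the fixed gadgets to an oracle $\tilde O$ by choosing all
other gadgets as in Lemma~\ref{lem:link}. Independently, draw a random multiset
$S$. For each $\tilde O$, the multiset is a solution for the predictors run with
$\tilde O$ with probability above $3/4$. For each $S$, evaluating all predictors on
all of its strings takes at most $n$ rounds and $q^5$ queries. By
Lemma~\ref{lem:link}, these evaluations link an unfixed gadget with probability
below $1/2$. We can therefore find, without querying $P$, a pair $(\tilde O,S)$ for
which $S$ is a solution and no unfixed gadget is linked.

Now query $P_i(s)$ for each unfixed gadget $(i,s)$ accessed by these evaluations.
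If the answer is $0$, the gadget already encodes it. If the answer is $1$, then for
every $w$ at least one of $g(w)$ and $g'(\varphi(w))$ was not queried, and we change
one such value to $1$. The gadget then encodes $1$. Fix all these gadgets and
return $S$. No queried value has changed, so $S$ is a valid answer for every oracle
that extends the fixed gadgets.

At the end, the fixed gadgets extend to an admissible oracle for $P$. The simulated
run is a legal run of the reduction on that oracle, so its output yields a solution
for $P$. We made at most $q+q^6$ queries and output at most $q$ strings.
Theorem~\ref{thm:query} gives $q=2^{\Omega(\sqrt n)}$.
\end{proof}

\section{Artificial Intelligence Disclosure}

This paper, including its proofs, was written by an AI model. The proofs have not
been checked by a human referee or a proof assistant.

\end{document}
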